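# Implicit working-set predecessor dictionaries: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brodal and Kejlberg-Rasmussen showed that a cache-oblivious dictionary storing only a permutation of its keys can support search, predecessor and successor within worst-case working-set bounds. We give a short and complete proof. Two bits per key replace their system of intervals. Padding at fixed addresses replaces their moveable dictionaries and memory manager. The only black box is an ordinary implicit dictionary with logarithmic operation cost.

## 1. Introduction

**Model.** A set P of n distinct keys from a totally ordered universe occupies cells 1,…,n of an array. Keys can only be compared and moved. An operation may use O(1) registers, each holding a key or O(log n) bits. Only the array and n persist between operations. Cache misses are counted in the ideal-cache model, with unknown block size B and a cache of at least a suitable constant number of blocks.

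Let p(q) and s(q) be the strict predecessor and successor of q in P ∪ {−∞,+∞}. We call them the *neighbours* of q.

An *access* is an insertion or a successful search. For x ∈ P, the *working-set number* ℓ(x) is the number of distinct keys accessed since the last access to x. As specified in [1], deletions change no working-set number, and ℓ(x) = n for x ∉ P.

A computation *costs* Log(t) if, in the worst case, it takes O(log(t+2)) time and O(1 + log_B(t+2)) cache misses.

**Theorem.** There is a deterministic cache-oblivious implicit dictionary with the following costs.

1. insert and delete cost Log(n).
2. predecessor(q) costs Log(ℓ(p(q))), and successor(q) costs Log(ℓ(s(q))).
3. search(q) finds its answer at cost Log(min{ℓ(p(q)), ℓ(q), ℓ(s(q))}). If q ∉ P, it is then finished. If q ∈ P, it records the access at cost Log(ℓ(q)).

This is Theorem 1 of [1], with one point made explicit. That theorem states only the minimum bound for search. If a stored key counts as its own predecessor and successor, the bound follows from item 3. With strict neighbours, the analysis in [1, Section 4] gives the minimum bound for *find* and Log(ℓ(q)) for the subsequent *move-down*, exactly as in item 3. Section 6 shows that no dictionary in this model can also complete every successful search within the strict minimum bound.

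### Previous results

Iacono [5] obtained worst-case working-set search with linear extra space. Franceschini and Grossi [4] obtained an implicit dictionary with no working-set property. Theirs is the only result we use.

> **Black box [4].** A set of t keys can be kept in cells 1,…,t, with O(1) auxiliary integers of O(log t) bits, so that insert, delete, search, predecessor and successor each cost Log(t), cache-obliviously.

Brodal, Kejlberg-Rasmussen and Truelsen [2] built from it a *moveable* dictionary, which can grow and shrink at both ends. They obtained implicit working-set search, but with predecessor cost Log(n).

The theorem is due to Brodal and Kejlberg-Rasmussen [1]; see also [6]. I know of no other proof. On top of the moveable dictionary, their construction uses a partition into intervals, six kinds of points, nine invariants, seven helper procedures and two memory-management procedures. Checking that the procedures preserve the invariants is left to the reader.

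### What is new

The contribution is a simpler proof. It has three one-line invariants, all verified below, and rests on three changes.

- **Padding.** Unused capacity is filled with keys that we can afford to find slowly. No dictionary ever has to slide through the array.
- **Two flags.** A key records whether each neighbour lies at a level no deeper than its own. This certifies adjacency, and moving a key never affects the flags at deeper levels.
- **Eviction independent of key order.** Because of the flags, keys can be evicted one at a time, without forming groups of consecutive keys. One counting argument then gives all the working-set bounds.

We keep several known ideas: doubly exponential levels [5], bits encoded by pairs of keys [7], headers and three age classes per level [1, 2], and promoting the neighbours of an accessed key [1]. Running the black box on reversed addresses also comes from [2].

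## 2. Storage

Let N_0 = 16 and N_{i+1} = N_i². Divide the addresses, once and for all, into consecutive *regions* 0, 1, 2, …. Region i consists of a *header* of c·log₂N_i cells, for a large integer constant c, followed by twelve *boxes* of N_i cells each. Its last address is E_i = Θ(N_i). Only the last region meeting the array, region M, can be incomplete. We have log N_M = O(log(n+2)).

Each box holds two black-box dictionaries, arranged like two stacks in one array. The *filler* starts at the left end. The *content* starts at the right end and uses reversed addresses. Together they occupy all cells of the box that lie in the array. In an incomplete region, all contents will be empty.

Keys in the contents of region i are *hot* and form *level* i. Keys in fillers and headers are *cold* and have level ∞. The sentinels ±∞ are not stored and have level −1. We write lev(x) for the level of x.

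Each pair of header cells encodes one bit by the order of its two keys. These bits store the sizes and auxiliary integers of the region's 24 dictionaries, and the names given to its boxes in Section 3. A header is initialised when its last cell is filled. Until then, the boxes of its region lie outside the array.

A *visit* to region i consists of O(1) passes over its header and at most one operation on one of its dictionaries. It costs Log(N_i), including the computation of addresses and the decoding and re-encoding of the header.

**Lemma 1.** Each of the following takes O(1) visits, all to the regions involved. For a stored key, we assume that we know which dictionary or header holds it.

- (a) Make a hot key cold.
- (b) Transfer a key to the content of a given box in a complete region, provided it fits.
- (c) Add a cold key, occupying cell n+1, provided that cell's region has no hot keys.
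- (d) Remove a cold key, releasing cell n, provided that cell's region has no hot keys.

No other key enters or leaves any content.

*Proof.* We can *replace* a cold key by a key held in a register. In a filler, delete one and insert the other. In a header, overwrite the key and reorder its pair to keep the bit.

(a) Delete the key from its content and insert it into the filler of the same box.

(b) Make the key x cold if it is hot. If x is now in the target box's filler, delete it from there. Otherwise delete any key y from that filler and replace x by y. Either way, one cell is free between the target's filler and content. Insert x into the content.

(c) If cell n+1 is a header cell, write the key there. Otherwise insert it into the filler of that cell's box.

(d) If cell n is a header cell, take its key y. Otherwise delete any key y from the filler of that cell's box. Unless y is the key to be removed, replace that key by y. ∎

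A computation has *depth h* if it visits each region j ≤ h only O(h−j+1) times and visits no other region. Depth ∞ means depth M. Put N_∞ = ∞ and N_{−1} = 1.

**Lemma 2.** A computation of depth h costs Log(min{N_h, n}).

*Proof.* Since log N_M = O(log(n+2)), it suffices to prove the bound Log(N_h) for h ≤ M. As log N_j = 2^{j−h} log N_h, we have

$$\sum_{j\le h}(h-j+1)\log N_j=O(\log N_h).$$

This bounds the time. The regions with E_j ≤ B lie within two blocks, which can stay in the cache. Every other region has B < E_j = O(N_j), so a visit to it causes O(log_B N_j) misses, with no additive constant. The same sum, divided by log B, bounds these misses. ∎

Accordingly, define the *weight* of x as w(x) = min{N_{lev(x)}, n}. A computation of depth lev(x) costs Log(w(x)).

## 3. Two flags certify adjacency

Every hot key x has two flags. Our first invariant is

> **(F)** L(x) = 1 iff lev(p(x)) ≤ lev(x), and R(x) = 1 iff lev(s(x)) ≤ lev(x).

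The flags of the sentinels are 0.

Level i is also split into three *generations*, New_i, Mid_i and Old_i, each of which will have at most N_i keys. The twelve boxes of region i are named by the 3·2·2 combinations of generation and flags. Thus a hot key's generation and flags are given by the box it is in. We change them by Lemma 1(b).

The *left gap* of a query q is the pair of consecutive elements of P ∪ {±∞} with a < q ≤ b. The *right gap* is the pair with a ≤ q < b.

We find the left gap by the following *scan*; the right gap is symmetric. Start with a = −∞ and b = +∞. In round i = 0, 1, …, M, query the twelve contents of region i. Update a and b to be the closest elements of level at most i with a < q ≤ b. **Stop if R(a) = 1 or L(b) = 1.** If no round stops, also query all fillers and headers, which certainly gives the gap.

**Lemma 3.** Let P be nonempty. The scan returns the correct gap. It stops in the first round i such that both ends of that gap have level at most i, and it examines cold keys only if one end is cold.

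*Proof.* After round i, a and b are consecutive among the elements of level at most i. If R(a) = 1, then lev(s(a)) ≤ lev(a) ≤ i, so s(a) = b. The case L(b) = 1 is symmetric. Conversely, if s(a) = b, then by (F) an end of maximum level has its flag towards the other end set. ∎

To *move* a key is to put it into a given generation, or make it cold, while preserving (F).

**Lemma 4.** Let h = max{j, j′}. Moving a key x from level j to level j′ takes O(1) visits to each region of index at most h, and no other visits.

*Proof.* The only flags that can change are those with which x and its neighbours face each other. Run the scans for the two gaps of x, cutting them off after round h if h is finite.

If a scan is cut off, Lemma 3 shows that the neighbour on that side has level greater than h. It is therefore strictly deeper than x both before and after the move, and the flags on that side do not change.

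If a scan finishes, we know that neighbour and its level, so we can compute the new flags on that side.

Now apply Lemma 1 to x, and then to each hot neighbour whose flag changes. ∎

## 4. The operations

Level i is *open* if n ≥ E_{i+1}, and *closed* otherwise. The open levels form an initial segment. The two remaining invariants are

> **(S)** |New_i| < N_i, |Mid_i| ≤ N_i and |New_i| + |Old_i| ≤ N_i.
>
> **(C)** Level i has at most max{0, n − E_i} keys.

By (S), level i has at most 2N_i keys. Invariant (C) ensures that a level is empty before the array shrinks into its region. All three invariants hold for the empty dictionary.

### Touching a key

```
touch(x):
  move x to New_0
  for i = 0, 1, 2, ...
    if |New_i| + |Old_i| > N_i:
      let y be any key of Old_i
      move y to Mid_i if |Mid_i| < N_i, and to New_{i+1} otherwise
    if |New_i| = N_i:
      rotate level i: (New_i, Mid_i, Old_i) := (Old_i, New_i, Mid_i)
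    stop unless a key entered New_{i+1} in this round
```

A key that would enter a closed level is made cold instead. If level 0 is closed, the loop is skipped. A rotation only renames boxes in the header, so it changes no level and no flag.

**Lemma 5.** touch(x) preserves the invariants and costs Log(w(x)). It raises the weight of any other key y to at most O(w(y)⁴).

*Proof.* Round i starts just after a key has entered New_i. At that point |New_i| ≤ N_i and |New_i| + |Old_i| ≤ N_i + 1. If the sum exceeds N_i, then Old_i is nonempty and the move reduces the sum to N_i. If |New_i| = N_i, then Old_i is now empty, so the rotation restores (S).

Moves preserve (F). Keys enter only open levels, where n − E_i ≥ E_{i+1} − E_i > 2N_i, so (C) is preserved.

Let j = lev(x). A level i passes a key on only when it holds 2N_i + 1 keys. If j is an open level, it has lost x, so the loop ends by round j. By Lemma 4, the first move visits only regions up to j, and round i visits only regions up to min{i+1, j}. So the touch has depth j.

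Otherwise the touch has depth M and costs Log(n). This is Log(w(x)), because either x is cold, or level j is closed and n < E_{j+1} = O(N_j²).

Finally, any other key is moved at most once. If it leaves level i, either it enters level i+1, where N_{i+1} = N_i², or level i+1 is closed and n < E_{i+2} = O(N_i⁴). ∎

### The dictionary operations

Order the possible positions of a key from *early* to *late*:

sentinels, New_0, Mid_0, Old_0, New_1, Mid_1, Old_1, …, cold.

**predecessor(q), successor(q).** Scan for the left gap and return its left end, or scan for the right gap and return its right end.

**search(q).** Scan for the left gap. Answer yes as soon as q is met, and no if the scan ends without meeting it. If q ∈ P, *record the access*: find both neighbours by scans, and touch p(q), q and s(q), skipping sentinels.

**insert(q), for q ∉ P.** Find the neighbours of q. Add q as a cold key, and clear the flag facing q in each hot neighbour. Then record an access to q.

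**delete(q), for q ∈ P.**

1. Let G be the position of q, and let y be the neighbour of q in the later position, breaking ties arbitrarily. Move q to the cold position. If y is later than G, move y to G and call it the *heir* of q.
2. If the first closed level is nonempty, move any one of its keys to the cold position.
3. Remove q. Recompute the flags with which its two former neighbours now face each other.

The touches preserve the invariants by Lemma 5. The other steps preserve (F) by construction. They preserve (S) because no generation grows: an heir takes a place just vacated. Increasing n preserves (C).

It remains to check that, after step 2 of a deletion, (C) holds with n−1 in place of n.

- An open level i has at most 2N_i ≤ n − 1 − E_i keys.
- The first closed level m has lost a key or is empty.
- Each level i > m was already empty, since n < E_{m+1} ≤ E_i.

In particular, the region of cell n has no hot keys at step 3. By (C), the same holds for cell n+1 at an insertion. So Lemma 1(c,d) applies whenever we use it.

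An update consists of O(1) scans, moves, touches and applications of Lemma 1, and therefore costs Log(n). All procedures use O(1) registers, and none refers to B. This proves item 1 of the theorem.

## 5. The working-set bound

**Lemma 6.** Between operations, for every x ∈ P, each of p(x), x and s(x) has weight O((ℓ(x)+1)⁴).

*Proof.* Put k = ℓ(x) + 1, and let i be least with N_i > 6k. Then N_i ≤ 36k².

Consider the period from just before the touches of the last access to x until now. Exactly k distinct keys, including x, are accessed in this period. If level i is closed at some moment of the period, then now n < E_{i+1} + k = O(k⁴). Weights are at most n, so we are done.

Assume therefore that levels 0,…,i are open throughout the period. In particular, step 2 of delete never affects them. We show that x and its neighbours have level at most i. We treat each deletion as a single event. Let Z be the union of New_i and all levels less than i.

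**Claim: level i rotates at most once in the period.**

Call a key of P *near* if it currently equals p(v), v or s(v) for some v accessed so far in the period. This includes an access in progress, and v may since have been deleted. There are at most 3k near keys. Moreover:

- A key being touched is near.
- A near key stays near until it is deleted. Indeed, an insertion that separates it from v makes it a neighbour of the inserted key.
- When a near key z is deleted, its former neighbours in P are near afterwards. If z = v, they are p(v) and s(v). If z = s(v), one is the new s(v) and the other is v or p(v). The case z = p(v) is symmetric.

A key enters Z only by being touched or as the heir of a key deleted from Z. By the three facts above, the number of keys in Z that are not near never increases.

Just after a rotation of level i, New_i is empty, so

$$|Z|\le\sum_{j<i}2N_j\le N_i/2 .$$

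For the rest of the period, |New_i| ≤ |Z| ≤ N_i/2 + 3k < N_i. This proves the claim.

Call the positions up to and including New_i *safe*. Once level i has rotated in the period, call Mid_i safe too. The safe positions form an initial segment of the order. A touched key becomes safe.

A safe key remains safe until it is deleted. Evictions from levels less than i, and rotations of those levels, keep keys within Z. An heir only moves earlier. The single rotation of level i turns New_i into Mid_i, which is then safe.

After the access to x, the key x and both its neighbours are safe. A neighbour of x can change in only two ways.

- A new neighbour is inserted. It is touched, and so becomes safe.
- A neighbour z is deleted, exposing the next element y. If y is not already safe, it is strictly later than both x and z. Hence y is the heir of z and takes its safe position.

So x and its neighbours are safe now, and their weights are at most N_i ≤ 36k². ∎

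**Proof of items 2 and 3.** Every operation costs Log(n), so any bound referring to ℓ(x) with x ∉ P is immediate.

By Lemmas 2, 3 and 6, the scan for a gap costs Log(ℓ(x)) for *either* end x of that gap. This proves item 2. It also proves item 3 for q ∉ P, since the gap then has ends p(q) and s(q).

If q ∈ P, the scan meets q at cost Log(w(q)). Applying Lemma 6 to each of p(q), q and s(q) bounds this by Log(min{ℓ(p(q)), ℓ(q), ℓ(s(q))}).

Recording the access takes two scans for gaps with end q, and at most three touches. By Lemma 6, the keys to be touched start with weights polynomial in ℓ(q)+1, where ℓ(q) is the value before the search. By Lemma 5, their weights remain polynomial through the first two touches. Each touch therefore costs Log(ℓ(q)). ∎

## 6. Why item 3 has two parts

This section is not needed for the theorem. It shows that the distinction in item 3 is forced by the model. The obstruction is of the same kind as in the finger-search lower bounds of Brodal, Nielsen and Truelsen [3].

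**Proposition.** No deterministic dictionary in the model of Section 1 completes every successful search(q) with ℓ(p(q)) = 0 in O(1) time.

*Proof.* Suppose C steps always suffice. For fixed n, the first C steps of a search are determined by the outcomes of at most C comparisons. All cells that these steps can read or write therefore lie in a fixed set A of O(C·3^C) cells. Choose n so large that n > |A| + 1.

Store the rational keys 1,…,n, and search for 1, 2, …, n in order. Every search after the first has ℓ(p(q)) = 0, so it stays within A. After the first search, some key q ≥ 2 lies outside A. It stays there, so the search for q never reads it.

From the same state, a search for q + ½ would see the same comparison outcomes as the search for q. It would wrongly answer yes. ∎
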